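\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\cC{\mathcal C}
\def\bt{\mathbf t}
\def\bn{\mathbf n}
\def\one{\mathbf 1}
\def\tr{\operatorname{tr}}
\def\curl{\operatorname{curl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Image Restoration: A Local Convex Model and Its Minimax Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard variational and wavelet frame models of image restoration are convex and local. The methods known to recover smooth edges at the best possible rate use either elongated atoms or a nonconvex search for the edges. We show that neither is needed. We add to the total generalized variation model a symmetric $2\times2$ matrix field, tie it to the gradient by a $3\times3$ semidefinite constraint, and penalize its curl. For piecewise $C^\alpha$ images with $C^\alpha$ edges, corners and junctions, $1<\alpha\le2$, in white noise of level $\sigma$, the solution has mean squared error $O(\sigma^{2\alpha/(\alpha+1)})$. This is the minimax rate, with no logarithmic loss. In contrast, for $\alpha=2$, the continuum limits of the $\ell_1$ wavelet frame models and total generalized variation of every order have worst case error at least $c\sigma^{24/19}$, whatever their weights, so they miss the rate $\sigma^{4/3}$ by a power of $\sigma$. We also treat unknown $\alpha$, deblurring and tomography, and give a discretization that keeps the optimal rate.
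\end{abstract}

\section{Introduction}

Image restoration asks for an image $f$ given a corrupted observation of it. The basic case is denoising,
\begin{equation}\label{data}
Y=f+\sigma\xi,
\end{equation}
where $\xi$ is Gaussian white noise on the periodic square $\Omega=\R^2/\Z^2$. In deblurring and tomography, $f$ is replaced by $Af$ for a linear operator $A$.

A widely used approach is to minimize a convex energy built from a few derivatives, or a few short filters. The two descriptions agree at high resolution \cite{CDOS}. Dong, Shen and Xie \cite{DSX} collected many such methods in one general wavelet frame model, and identified its continuum regularizer as
\begin{equation}\label{general}
\inf_v\ \nu_1\|\mathbf D'u-v\|_p^p+\nu_2\|\mathbf D''v\|_q^q ,
\end{equation}
where $\mathbf D'$ and $\mathbf D''$ are lists of partial derivatives. Total generalized variation (TGV) \cite{BKP} is of this type. Their analysis compares two energies with each other, and does not say how close the restored image is to $f$. In particular, they left open how their convex model compares with the nonconvex piecewise smooth model of \cite{CDS}, which searches for the edge set.

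There is a precise benchmark. For images that are $C^\alpha$ away from $C^\alpha$ edges, the smallest worst case mean squared error of any method is of order $\sigma^{2\alpha/(\alpha+1)}$ \cite{KT}. Wavelet thresholding, and the known bounds for total variation \cite{HR,ALM}, give only $\sigma$ up to logarithms. Curvelets reach the benchmark up to logarithms when $\alpha=2$ \cite{CD,CD2}, using ever longer atoms in ever more directions. Wedgelets \cite{Do} and bandlets \cite{DLM} reach it up to logarithms by a combinatorial search over geometries. Cuvelle-Magar and Mallat \cite{CM} recently stressed the difficulty of finding a regularizer that is minimax for such classes. On numerical evidence, they conjectured that a nonconvex scattering energy, which has no elongated filters, is one.

In this paper we prove that a local convex energy attains the benchmark up to a constant factor. Its unknown is $U=(u,v,\rho,M)$, where $u$ is the image, $v$ is a vector field, $\rho$ is a scalar field and $M$ is a field of symmetric $2\times2$ matrices. We call $U$ \emph{admissible} if it is smooth and $m:=\nabla u-v$ satisfies, at every point,
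\begin{equation}\label{cone}
|m|\le\rho,\qquad \begin{pmatrix}\rho&m^T\\ m&M\end{pmatrix}\succeq0 .
\end{equation}
The model is
\begin{equation}\label{model}
\inf_{U\text{ admissible}}E(U),\qquad E(U):=\tfrac12\|u\|^2-\ip Yu+R(U),
\end{equation}
where $R(U):=\lambda\|\rho\|_1+Q(U)$ and
\[
Q(U):=\delta\|\tr M\|_1+\ell^2\|\curl M\|_1+\mu\|v\|_{1,1}+\delta^2\|\nabla^2u\|_1 .
\]
Here $\|\cdot\|$ is the $L_2$ norm, $\|v\|_{1,1}=\|v\|_1+\|\nabla v\|_1$, and $(\curl M)_j=\partial_xM_{j2}-\partial_yM_{j1}$. The data term is $\frac12\|u-Y\|^2$ without its infinite constant. The weights are
\begin{equation}\label{weights}
\ell=\sigma^{2/(\alpha+1)},\qquad \delta=\ell^\alpha,\qquad \mu=\sigma\sqrt\ell,\qquad \lambda=\sigma\Lambda^2,\qquad\Lambda=\log(1/\sigma).
\end{equation}
The model is related to two existing families.

\medskip\noindent\textbf{Case A:} If $M$ is deleted, the best $\rho$ is $|\nabla u-v|$. What remains is \eqref{general} with $p=q=1$ and $\mathbf D'=\mathbf D''=\nabla$, plus small multiples of $\|v\|_1$ and $\|\nabla^2u\|_1$.

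\medskip\noindent\textbf{Case B:} If $u$ is the indicator of a set with unit normal $\bn$, one may formally take $v=0$, $\rho=|\nabla u|$ and $M=\rho\,\bn\otimes\bn$. Then $\|\curl M\|_1$ is the total curvature of the boundary. The convex curvature models of \cite{BPW,CP} lift $\nabla u$ to a measure on positions and orientations. The fields $\rho,m,M$ are the orientation moments of orders $0,1,2$ of such a measure, so \eqref{model} needs no third dimension. Truncating a lifting to a few moments is a known device; see e.g.\ \cite{Co}.

\subsection{Analyzing Model \eqref{model}}

Total variation removes noise away from the edges, but the noise can still make an edge wiggle. A weight large enough to stop this would destroy contrast. The curl term stops it with a negligible weight. Take $\alpha=2$, and consider the strip of width $s$ around any $C^2$ curve with tangent $\bt$. One integration by parts shows that $\int|\bt\cdot m|$ over the strip is $O(\sqrt s)$ whenever $\rho$, $\tr M$ and $\curl M$ are bounded in $L_1$. Thus, in the strip, $u$ varies along the curve only on the length scale $\sqrt s$. This is the parabolic scaling of curvelets, and it holds along all curves at once, including the unknown edges of $f$. Up to a rotation, $\curl M$ is the first variation of a varifold, and the computation is a variant of Allard's tilt estimates \cite{Al}.

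We combine this with a bound on how much of $\rho$ can lie at distance $s$ from the edges. The noise is then estimated in dyadic shells around the edges, with a different aspect ratio in each shell. The contributions form geometric series, which is why no logarithm is lost.

\subsection{Main Results}

\begin{definition}\label{class}
Let $1<\alpha\le2$ and $L\ge2$. An \emph{arc} is a graph $\{(x,\gamma(x)):x\in I\}\subset\Omega$, or such a graph with $x$ and $y$ exchanged. Here $I$ is an interval with $1/L\le|I|\le1/2$, $|\gamma'|\le L$, and $|\gamma'(x)-\gamma'(x')|\le L|x-x'|^{\alpha-1}$.

The class $\cC^\alpha(L)$ consists of the sums $f=\sum_{j\le L}f_j\one_{B_j}$ with $\|f_j\|_{C^{1,\alpha-1}(\Omega)}\le L$ for which there are at most $L$ arcs $\Gamma_i$, with continuous unit normals $\bn_i$, such that:
\begin{enumerate}
\item[(i)] each $B_j$ is bounded by some of the arcs, that is, $\nabla\one_{B_j}=\sum_ic_{ij}\bn_i\mathcal H^1|_{\Gamma_i}$ with $c_{ij}\in\{0,\pm1\}$;
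\item[(ii)] for $i\ne k$ and $t>0$, the part of $\Gamma_i$ within distance $t$ of $\Gamma_k$ has length at most $Lt$.
\end{enumerate}
\end{definition}

Condition (ii) allows smooth continuations, corners and junctions, and excludes tangential contact. The contrast along an edge may vanish or change sign.

If the infimum in \eqref{model} is finite, then by strong convexity the components $u$ of all minimizing sequences converge in $L_2$ to one limit $\hat u$. We call $\hat u$ the \emph{solution}. The same convention applies to the other models below, and a model with no solution has infinite error.

\medskip\noindent\textbf{Theorem \ref{main}.} For small $\sigma$, the solution of \eqref{model} with data \eqref{data} satisfies
\[
\sup_{f\in\cC^\alpha(L)}\E\|\hat u-f\|^2\le C\sigma^{2\alpha/(\alpha+1)} .
\]

So no method, convex or not, improves on \eqref{model} by more than a constant factor on this class. The weights do not depend on $L$, and $\alpha$ can be chosen from the data (Corollary \ref{adapt}). Corollary \ref{inverse} treats deblurring and tomography. Corollary \ref{roto} gives the rate $\sigma^{4/3}$ for the curvature regularizer of \cite{CP}.

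The second result shows that the usual $\ell_1$ models cannot do the same. It covers \eqref{general} with $p=q=1$, TGV of every order, and Case A.

\medskip\noindent\textbf{Theorem \ref{lower}.} Every $\ell_1$ model of bounded size (Definition \ref{l1}), with arbitrary weights, has mean squared error at least $c\sigma^{24/19}$ for some $f\in\cC^2(L)$ and some noise level at most $\sigma$.

\medskip
The lower bound does not cover exponents $p>1$ or $q>1$, and we do not claim that $24/19$ is sharp. We also do not prove the conjecture of \cite{CM}, which concerns a different energy.

\subsection{Organization of the Paper}

Section \ref{S2} contains two wavelet estimates for the noise and fixes notation. Section \ref{S3} deduces Theorem \ref{main} and its corollaries from two lemmas, which are proved in Sections \ref{S31} and \ref{S32}. Section \ref{S4} proves the lower bound. Section \ref{S5} discretizes the model.

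\section{Preliminaries}\label{S2}

\subsection{Wavelet Estimates for the Noise}

A \emph{noise of level $\sigma$} is a centered Gaussian random distribution $W$ with $\E\ip Wg^2\le\sigma^2\|g\|^2$. The pairing $\ip Wg$ then extends to all $g\in L_2$. If $|\chi|\le1$, then $g\mapsto\ip W{\chi g}$ is again a noise of level $\sigma$. We assume $\sigma\le1/3$.

The letter $Z$ denotes nonnegative random variables that do not depend on the function being tested. The inequalities in this subsection hold almost surely for each fixed test function, with absolute constants.

Let $\{e\}$ be an orthonormal basis of $L_2(S)$, where $S\subset\Omega$, and let $\tau_e\ge0$. As in soft thresholding \cite{DJ}, put $Z^2=\sum_e(|\ip We|-\sigma\tau_e)_+^2$. The Cauchy--Schwarz inequality gives, for $g\in L_2(S)$,
\begin{equation}\label{thr}
\ip Wg\le\sigma\sum_e\tau_e|\ip ge|+Z\|g\|,\qquad \E Z^2\le\sigma^2\sum_e\exp(-\tau_e^2/2).
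\end{equation}
We apply this to Alpert's piecewise polynomial wavelets \cite{Ap}.

\begin{lemma}\label{iso}
Let $r\in[\sigma,1]$ be a power of $2$. There is $Z$ with $\E Z^2\le C\sigma^2/r^2$ such that, for every smooth function $g$ and smooth vector field $w$,
\[
\ip Wg\le C\sigma\big(\Lambda^{3/2}\|\nabla g-w\|_1+r\|\nabla w\|_1\big)+C\sigma^{10}\|\nabla^2g\|_1+Z\|g\| .
\]
\end{lemma}

\begin{proof}
The basis starts with $3r^{-2}$ functions that are affine on the dyadic squares of side $r$. For these take $\tau_e=0$. For each $j\ge0$ and each dyadic square $S$ of side $b=2^{-j}r$, the basis contains nine functions that are supported in $S$, bounded by $C/b$, and orthogonal to affine functions. For these take $\tau_e=2\sqrt j$. Then $\sum_e\exp(-\tau_e^2/2)\le Cr^{-2}$.

By Poincar\'e's inequality, $|\ip ge|\le C\int_S|\nabla g-c|$ for every constant vector $c$. Let $c$ be the mean over $S$ of $w$, or of $\nabla g$. The sum of $|\ip ge|$ over level $j$ is then at most
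\[
C\min\big\{\|\nabla g-w\|_1+b\|\nabla w\|_1,\ b\|\nabla^2g\|_1\big\}.
\]
In \eqref{thr}, use the first bound on the $O(\Lambda)$ levels with $b\ge\sigma^{10}$, and the second on the others.
\end{proof}

\begin{lemma}\label{aniso}
Let $S=\{(x,\bar\gamma(x)+z):x\in I,\ z_0\le z\le z_0+s\}$, where $\bar\gamma$ is smooth and $|I|,s\le1/2$. Put $\bt=(1,\bar\gamma')$, and let $\vartheta\ge s/|I|$. There is $Z$ with $\E Z^2\le C\sigma^2\vartheta/s$ such that, for every smooth $g$ and every $n\ge1$,
\[
\ip W{g\one_S}\le C\sigma\sqrt\vartheta\Big[n^{3/2}\!\int_S\big(|\partial_yg|+\vartheta^{-1}|\bt\cdot\nabla g|\big)+2^{-n/8}s\!\int_S|\partial_y^2g|\Big]+Z\|g\one_S\|.
\]
\end{lemma}

\begin{proof}
Use the coordinates $(x,z)$. They preserve area, and they turn $\partial_y$ and $\bt\cdot\nabla$ into $\partial_z$ and $\partial_x$. Put
\[
A=\sqrt\vartheta\int_S\big(|\partial_zg|+\vartheta^{-1}|\partial_xg|\big),\qquad A'=\sqrt\vartheta\,s\int_S|\partial_z^2g|.
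\]
Cut $I$ into equal intervals of length between $s/\vartheta$ and $2s/\vartheta$. On each take the Haar basis, with the constant at level $p=0$. In $z$ take Alpert's piecewise affine basis, with the constant at level $q=0$, the linear function at level $1$, and wavelets with two vanishing moments at levels $q\ge2$.

A tensor product $e$ of level $(p,q)$ is supported in an $a\times b$ rectangle, where $a\asymp2^{-p}s/\vartheta$ and $b\asymp2^{-q}s$, and $|e|\le C(ab)^{-1/2}$. Let $\Sigma_{pq}$ be the sum of $|\ip ge|$ over this level. By the vanishing moments, $\sqrt{ab}\,\Sigma_{pq}$ is at most a constant times each of
\[
a\int_S|\partial_xg|\ \ (p\ge1),\qquad b\int_S|\partial_zg|\ \ (q\ge1),\qquad b^2\int_S|\partial_z^2g|\ \ (q\ge2).
\]
For $(p,q)\ne(0,0)$, the first two bounds give $\Sigma_{pq}\le C2^{-|p-q|/2}A$. For $q\ge2$, the third gives $\Sigma_{pq}\le C2^{(p-3q)/2}A'$. The geometric mean of these, with weights $2/3$ and $1/3$, yields
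\[
\Sigma_{pq}\le C2^{-(p+q)/6}(A+A').
\]
For $q\le1$ this last bound follows directly from $\Sigma_{pq}\le C2^{-|p-q|/2}A$.

Take $\tau_e=2\sqrt{p+q}$. Level $(p,q)$ has at most $C2^{p+q}\vartheta/s$ elements, so $\sum_e\exp(-\tau_e^2/2)\le C\vartheta/s$. Splitting the sum at $p+q=n$ gives $\sum_e\tau_e|\ip ge|\le C(n^{3/2}A+2^{-n/8}A')$. Now apply \eqref{thr}.
\end{proof}

\subsection{Notation, Assumptions and Simple Facts}

Fix $\alpha_0>1$, $\alpha\in[\alpha_0,2]$ and $f\in\cC^\alpha(L)$. Outside Section \ref{S4}, constants depend only on $\alpha_0$ and $L$ unless stated otherwise, $\sigma$ is small in terms of these, and $o(\cdot)$ refers to $\sigma\to0$.

Put $\theta=\delta/\ell$. Then $\theta\ge\ell$, and $\theta$ is at most a fixed positive power of $\sigma$. Define $K\in\Z$ by $2^K\le\theta^{-4/3}<2^{K+1}$, and put $s_k=2^k\delta$ and $s_*=s_K$. From \eqref{weights},
\begin{equation}\label{par}
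\begin{gathered}
\sigma^2=\delta\ell,\qquad \sigma\sqrt\theta=\delta,\qquad \ell^2\le\mu\le\delta,\qquad \delta2^{3K/8}\le\sigma,\qquad s_*\le\ell^{2/3},\\
\delta/s_*\le\theta,\qquad \theta/\ell\le1/s_*,\qquad \lambda\theta\le\delta,\qquad \lambda\le\sqrt{\delta s_*},\qquad \lambda s_*=o(\mu).
\end{gathered}
\end{equation}
The last two hold because $\sigma/\sqrt{\delta s_*}\asymp\sigma s_*/\ell^2\asymp\theta^{1/6}$.

Write $M[e,e']=e^TMe'$. The triples $(\rho,m,M)$ that satisfy \eqref{cone} form a closed convex cone, which is invariant under $m\mapsto-m$. The matrix inequality says that $\rho\ge0$, $M\succeq0$ and
\begin{equation}\label{cs}
(e\cdot m)^2\le\rho\,M[e,e]\quad\text{for all }e\in\R^2 .
\end{equation}

Let $J_r$ be a smooth, even, nonnegative mollifier of radius $r$, in one or two variables. Let $\phi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1/2,1/2]$, and supported in $(-1,1)$.

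The model is symmetric in $x$ and $y$, so we describe every construction for an arc $\Gamma_i$ that is a graph over $x\in I_i$. Extend $\gamma_i$ affinely to a $C^1$ function on $\R$, and put $\bar\gamma_i=\gamma_i*J_\ell$. Then
\begin{equation}\label{gam}
|\gamma_i-\bar\gamma_i|\le C\delta,\qquad|\gamma_i'-\bar\gamma_i'|\le C\theta,\qquad|\bar\gamma_i''|\le C\theta/\ell,
\end{equation}
and $\theta/\ell=\delta/\ell^2\ge1$. Put
\[
z=y-\bar\gamma_i(x),\qquad\bt=(1,\bar\gamma_i'),\qquad\nu=\nabla z=(-\bar\gamma_i',1),\qquad T_i(s)=\{x\in I_i,\ |z|\le s\}.
\]
Orient $\bn_i$ so that its second component is positive. Let $\beta(x)\in[0,1]$ be a smooth cutoff with $|\beta'|\le C$ that equals $1$ within distance $1/16$ of $I_i$ and $0$ beyond distance $1/8$. Integrating along vertical lines gives
\begin{equation}\label{trace}
\int_{T_i(s)}|w|\le2s\|w\|_{1,1}.
\end{equation}
Finally, $f$ is bounded and of bounded variation. Hence $\|f(\cdot+t)-f\|^2\le C|t|$, and
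\begin{equation}\label{tail}
\sum_{|k|>n}|\hat f(k)|^2\le C/n .
\end{equation}

\section{Asymptotic Analysis of Model \eqref{model}}\label{S3}

The analysis rests on two lemmas, whose proofs are given at the end of the section. The first provides a competitor of low energy. The second shows that the regularizer absorbs the noise.

\begin{lemma}\label{comp}
There is an admissible $U_0=(u_0,v_0,\rho_0,M_0)$ with $\|u_0-f\|^2\le C\delta$ and $Q(U_0)\le C\delta$.
\end{lemma}

\begin{lemma}\label{key}
Let $U_0$ be the competitor constructed in Section \ref{S31}, and let $W$ be a noise of level $\sigma$. There is $Z$ with $\E Z^2\le C\delta$ such that, almost surely, every admissible $U$ satisfies
\[
\ip W{u-u_0}\le R(U)-R(U_0)+C\delta+Z\|u-u_0\| .
\]
\end{lemma}

\begin{theorem}\label{main}
There are $C,\sigma_0>0$, depending only on $\alpha_0$ and $L$, with the following property. Let $\sigma\le\sigma_0$, $f\in\cC^\alpha(L)$ and $f'\in L_2(\Omega)$, and let $W$ be a noise of level $\sigma$. Then model \eqref{model} with $Y=f'+W$ almost surely has a solution, and
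\[
\E\|\hat u-f\|^2\le C\big(\sigma^{2\alpha/(\alpha+1)}+\|f'-f\|^2\big).
\]
\end{theorem}

\begin{proof}
Put $h=u-u_0$. By Lemma \ref{key},
\begin{align}
E(U)-E(U_0)&=\tfrac12\|h\|^2+\ip{u_0-f'}h-\ip Wh+R(U)-R(U_0)\notag\\
&\ge\tfrac14\|h\|^2-(Z+\|u_0-f'\|)^2-C\delta .\label{gap}
\end{align}
So $E$ is bounded below. Along a minimizing sequence the left side has a nonpositive limit. Hence $\|\hat u-u_0\|^2\le4(Z+\|u_0-f'\|)^2+C\delta$. Take expectations, and use Lemma \ref{comp} and $\delta=\sigma^{2\alpha/(\alpha+1)}$.
\end{proof}

\begin{corollary}\label{adapt}
For data \eqref{data}, one can select among $O(\Lambda)$ solutions of \eqref{model}, without knowing $\alpha\in[\alpha_0,2]$ or $L$, so that the mean squared error on $\cC^\alpha(L)$ is at most $C\sigma^{2\alpha/(\alpha+1)}$.
\end{corollary}

\begin{proof}
We use the standard splitting device. Draw an independent white noise $\xi'$. Then $Y_\pm=Y\pm\sigma\xi'$ are independent observations of $f$ at level $\sqrt2\sigma$. Let $\hat u_j$ be the solution for $Y_+$ and $\alpha_j=\alpha_0+j/\Lambda\le2$. Select the index $\hat\jmath$ that minimizes $\frac12\|\hat u_j\|^2-\ip{Y_-}{\hat u_j}$.

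Let $\alpha_j$ be the largest grid point not exceeding $\alpha$. Since $\cC^\alpha(L)\subset\cC^{\alpha_j}(L)$ and $\alpha-\alpha_j\le1/\Lambda$, Theorem \ref{main} gives $\E\|\hat u_j-f\|^2\le C\delta$. Put
\[
Z=\max_i\frac{|\ip{Y_--f}{\hat u_i-\hat u_j}|}{\|\hat u_i-\hat u_j\|},\qquad\text{with }0/0=0.
\]
By independence, $\E Z^2\le C\sigma^2\Lambda\le C\delta$. The selection rule gives $\|\hat u_{\hat\jmath}-f\|^2-\|\hat u_j-f\|^2\le2Z\|\hat u_{\hat\jmath}-\hat u_j\|$. Therefore $\|\hat u_{\hat\jmath}-f\|\le\|\hat u_j-f\|+2Z$.
\end{proof}

\begin{corollary}\label{inverse}
Let $\kappa\ge0$, and let $A$ be a bounded operator from $L_2(\Omega)$ to a Hilbert space, with $\|Ag\|\ge c\|g\|_{H^{-\kappa}}$. Suppose that $Af+\varepsilon\xi$ is observed. Then model \eqref{model}, applied to a filtered inverse of the data, has mean squared error at most
\[
C\varepsilon^{2\alpha/(\alpha+1+2\kappa\alpha)}
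\]
on $\cC^\alpha(L)$ for small $\varepsilon$, where $C$ also depends on $c$ and $\kappa$. If $\kappa<1/2$, $\|Ag\|\le C\|g\|_{H^{-\kappa}}$, and $L$ exceeds an absolute constant, then no estimator has a smaller order of error.
\end{corollary}

\begin{proof}
Define $\delta$ and $\ell=\delta^{1/\alpha}$ by $\varepsilon^2=\ell\delta^{1+2\kappa}$. Let $P$ be the projection on the frequencies $|k|\le1/\delta$. For $\varphi\in L_2$, the functional $Ag\mapsto\ip g{P\varphi}$ is represented by a vector $B\varphi$ in the closed range of $A$, and $\|B\varphi\|\le C\delta^{-\kappa}\|\varphi\|$. Put $\ip Y\varphi=\ip{Af+\varepsilon\xi}{B\varphi}$. Then $Y=Pf+W$, where $W$ has level $C\sqrt{\delta\ell}$. Theorem \ref{main} and \eqref{tail} bound the error by $C\delta$.

For the lower bound we may assume that $1/\ell$ is an integer. Fix a nonzero $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$. The indicators of the sets
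\[
\Big\{0<y<\tfrac12+\delta\sum_j\omega_j\varphi(x/\ell-j)\Big\},\qquad\omega\in\{0,1\}^{1/\ell},
\]
lie in $\cC^\alpha(L)$. Changing one $\omega_j$ changes the image by a function $g$ with $\|g\|^2\asymp\delta\ell$ and
\[
\|g\|_{H^{-\kappa}}^2\le\int\|g(x,\cdot)\|_{H^{-\kappa}}^2\,dx\le C\ell\delta^{1+2\kappa}=C\varepsilon^2 .
\]
Assouad's lemma \cite[Theorem 2.12]{Ts} gives the lower bound $c\delta$.
\end{proof}

The case $\kappa=0$ recovers the known lower bound that matches Theorem \ref{main}. The Radon transform of images on the unit square satisfies the hypothesis with $\kappa=1/2$ \cite[Theorem II.5.1]{Na}. For $\alpha=2$ the error is then $O(\varepsilon^{4/5})$. By \cite{CD}, curvelets attain this rate up to logarithms, and it is minimax up to logarithms.

Next, let $\alpha=2$, and write $\bn=(\cos t,\sin t)$ and $\bn^\perp=(-\sin t,\cos t)$. The total roto-translational variation \cite{CP} of the curve energy $\int(\lambda+\delta+\delta|\text{curvature}|)$ is
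\[
\Phi(u)=\inf\Big\{(\lambda+\delta)\|\varrho\|_1+\delta\|\varkappa\|_1:\ \bn^\perp\!\cdot\nabla\varrho+\partial_t\varkappa=0,\ \int\bn\,\varrho\,dt=\nabla u\Big\},
\]
where $\varrho\ge0$ and $\varkappa$ are measures on $\Omega\times\mathbb S^1$.

\begin{corollary}\label{roto}
Let $f=\one_B$, where $\partial B$ is a closed $C^2$ curve made of arcs as in Definition \ref{class}. With data \eqref{data}, the model with regularizer $\Phi(u)+\delta^2\|\nabla^2u\|_1$ has mean squared error at most $C\sigma^{4/3}$.
\end{corollary}

\begin{proof}
Given a pair $(\varrho,\varkappa)$ for a smooth $u$, put $\rho=\int\varrho\,dt$ and $M=\int\bn\otimes\bn\,\varrho\,dt$. Then $\curl M=-\int\bn^\perp\varkappa\,dt$. Since $\ell^2=\delta$, the admissible quadruples $(u,0,\rho,M)*J_r$ have $R$ at most $(\lambda+\delta)\|\varrho\|_1+\delta\|\varkappa\|_1+\delta^2\|\nabla^2u\|_1$.

In Section \ref{S31} we have $u_0=f*J_\delta$ and $\|\rho_0\|_1=\mathcal H^1(\partial B)$. Mollifying the lifted boundary gives $\Phi(u_0)+\delta^2\|\nabla^2u_0\|_1\le R(U_0)+C\delta$. Letting $r\to0$, we see that Lemma \ref{key} holds for the new regularizer. The proof of Theorem \ref{main} now applies.
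\end{proof}

\subsection{Proof of Lemma \ref{comp}}\label{S31}

Put $r=\sqrt\ell$ and $\tilde f=\sum_j(f_j*J_r)\one_{B_j}$. Then $\|\tilde f-f\|\le Cr^\alpha=C\sqrt\delta$, and
\[
\nabla\tilde f=\tilde v+\sum_ia_i\bn_i\mathcal H^1|_{\Gamma_i},\qquad \tilde v=\sum_j\nabla(f_j*J_r)\one_{B_j}.
\]
The functions $a_i$ are bounded and Lipschitz with constant $C$, and $\|\tilde v\|_{BV}\le Cr^{\alpha-2}=C\delta/\mu$. Define
\begin{gather*}
u_0=\tilde f*J_\delta,\qquad v_0=\tilde v*J_\delta,\\
m_i=(a_i\bn_i\mathcal H^1|_{\Gamma_i})*J_\delta,\qquad\rho_i=(|a_i|\mathcal H^1|_{\Gamma_i})*J_\delta\qquad(i\ge1).
\end{gather*}
Put $\rho_0=\sum_{i\ge1}\rho_i$ and $m_0=\sum_{i\ge1}m_i=\nabla u_0-v_0$. Since $\tilde f$ is bounded in $L_\infty$ and in $BV$, we have $\|u_0-\tilde f\|^2\le C\delta$ and $\delta^2\|\nabla^2u_0\|_1\le C\delta$. Also $\mu\|v_0\|_{1,1}\le C\delta$ and $\|\rho_0\|_1\le C$.

It remains to construct $M_0$. Fix an arc $\Gamma_i$. By \eqref{gam}, for a large constant $C_1$ the function
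\[
b=C_1\delta^{-1}\beta(x)\,\phi\big(z/(C_1\delta)\big)
\]
dominates $\rho_i$. With $e_1,e_2$ the coordinate vectors, $m_i=(e_2\cdot m_i)\nu+(\bt\cdot m_i)e_1$. We have $|m_i|\le\rho_i$. We also have $|\bt\cdot m_i|\le C\theta\rho_i$, because $|\bar\gamma_i'(x)-\gamma_i'(x')|\le C\theta$ when $|x-x'|\le\delta$. By \eqref{cs}, the triple $(\rho_i,m_i,M_i)$ therefore satisfies \eqref{cone} for
\[
M_i=Cb\,(\nu\otimes\nu+\theta^2e_1\otimes e_1).
\]

Clearly $\|\tr M_i\|_1\le C$. Each row of $b\,\nu\otimes\nu$ has the form $G(x,z)\nabla z$, and its curl is the derivative of $G$ in $x$ at fixed $z$. By \eqref{gam}, this has $L_1$ norm at most $C\theta/\ell=C\delta/\ell^2$. The curl of $\theta^2b\,e_1\otimes e_1$ has $L_1$ norm $\theta^2\|\partial_yb\|_1\le C\theta^2/\delta=C\delta/\ell^2$. Hence $M_0=\sum_{i\ge1}M_i$ makes $U_0$ admissible, with $Q(U_0)\le C\delta$. \qed

\subsection{Proof of Lemma \ref{key}}\label{S32}

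Fix an admissible $U$. Put
\[
h=u-u_0,\quad w=v-v_0,\quad\bar\rho=\rho+\rho_0,\quad\bar M=M+M_0,\quad\bar Q=Q(U)+Q(U_0).
\]
Then $\nabla h=m-m_0+w$, and the triple $(\bar\rho,m-m_0,\bar M)$ satisfies \eqref{cone}. Moreover, $\mu\|w\|_{1,1}+\delta^2\|\nabla^2h\|_1\le\bar Q$.

\medskip\noindent\textbf{Step 1: the tangential derivative in a strip.}
Let $s\le s_*$. Choose $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\psi'\ge1$ on $[-s,s]$, and with $\psi'\ge-Cs$ and $|\psi|\le Cs$ everywhere. Integration by parts gives
\[
\int\beta\,\psi(z)\,\bt\cdot\curl\bar M=\int\beta\,\psi'(z)\,\bar M[\bt,\bt]-\int\psi(z)\,\bar M[(\beta\bt)',e_2].
\]
Since $\bar M\succeq0$ and $|(\beta\bt)'|\le C\delta/\ell^2$, it follows that
\[
\int_{T_i(s)}\bar M[\bt,\bt]\le Cs\big(\|\curl\bar M\|_1+\delta\ell^{-2}\|\tr\bar M\|_1\big)\le Cs\ell^{-2}\bar Q .
\]
By \eqref{cs} and the Cauchy--Schwarz inequality, every measurable $S\subset T_i(s)$ satisfies
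\begin{equation}\label{strip}
\int_S|\bt\cdot(m-m_0)|\le C\Big(s\ell^{-2}\bar Q\int_S\bar\rho\Big)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 2: cutoffs.}
For $x\in I_i$, let $d_i(x)$ be the distance from $(x,\gamma_i(x))$ to the union of the other arcs and the endpoints of $\Gamma_i$. Put $d_i=0$ outside $I_i$. This function is Lipschitz. So there is a smooth $\omega_i(x)\in[0,1]$ that equals $0$ where $d_i\le5s_*$ and $1$ where $d_i\ge7s_*$, with $|\omega_i^{(j)}|\le Cs_*^{-j}$ for $j=1,2$. For $s\le s_*$ put
\[
\chi_i^s=\omega_i(x)\phi(z/s),\qquad\chi^s=\sum_i\chi_i^s .
\]
We omit the superscript when $s=s_*$.

Every point of $T_i(s_*)$ is within $2s_*$ of the point of $\Gamma_i$ with the same $x$. Hence $\chi_i^s$ vanishes on $T_k(s_*)$ for $k\ne i$, and $0\le\chi^s\le1$. The support of $\chi^s$ has area at most $Cs$. By \eqref{par} and \eqref{gam}, $|\nabla^j\chi^s|\le Cs^{-j}$ for $j=1,2$.

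\medskip\noindent\textbf{Step 3: the mass away from the edges.}
Let $C_2\delta\le s\le s_*$, where $C_2$ is a large constant. Regard $a_i|_{\Gamma_i}$ as a function of $x$, and put
\[
\zeta=\sum_i\chi_i^s\,\frac{a_i}{\max\{|a_i|,s_*\}}\,\frac{\nu}{|\nu|}.
\]
Then $|\zeta|\le\chi^s$ and $|\nabla\zeta|\le C/s$. Thus $\|\operatorname{div}\zeta\|\le Cs^{-1/2}$.

Suppose that $p\in\Gamma_i$ has $d_i\ge8s_*$ and that $|p'-p|\le\delta$. Then $\chi_i^s(p')=1$, and \eqref{gam} gives
\[
a_i(p)\,\bn_i(p)\cdot\zeta(p')\ge|a_i(p)|-C(s_*+\theta+\delta/s_*).
\]
By Definition \ref{class}(ii), the remaining points of $\Gamma_i$ have total length at most $Cs_*$. Therefore
\[
\int\chi^s\rho_0\ge\int\zeta\cdot m_0\ge\|\rho_0\|_1-C(s_*+\theta).
\]
Next, $m=m_0+\nabla h-w$. Integrating by parts and using \eqref{trace},
\[
\int\chi^s\rho\ge\int\zeta\cdot m\ge\|\rho_0\|_1-C\big(s_*+\theta+s^{-1/2}\|h\|+s_*\|w\|_{1,1}\big).
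\]
Add the last two displays. For some constant $C_3$ we obtain
\[
\int(1-\chi^s)\bar\rho\le\|\rho\|_1-\|\rho_0\|_1+C_3\big(s_*+\theta+s^{-1/2}\|h\|+s_*\|w\|_{1,1}\big).
\]
Let $D$ be the right side at $s=s_*$. Then
\begin{equation}\label{mass}
0\le\int(1-\chi)\bar\rho\le D,\qquad\int(1-\chi^s)\bar\rho\le D+Cs^{-1/2}\|h\|,\qquad\|\bar\rho\|_1\le D+C .
\end{equation}
By \eqref{par},
\begin{equation}\label{lamD}
\lambda D\le\lambda\big(\|\rho\|_1-\|\rho_0\|_1\big)+C\delta+C\sqrt\delta\,\|h\|+o(1)\bar Q .
\end{equation}

\medskip\noindent\textbf{Step 4: the noise away from the edges.}
Let $\eta\in(0,1)$ and $n_0\ge1$ be constants to be chosen. Below, $C$ does not depend on them, while $C'$ and the terms $o(1)$ may.

Apply Lemma \ref{iso} to $g=(1-\chi)h$ and the field $(1-\chi)w$, with $r\asymp\eta\sqrt\ell$. By Step 2, \eqref{trace} and \eqref{mass},
\begin{gather*}
\|\nabla g-(1-\chi)w\|_1\le D+Cs_*^{-1/2}\|h\|,\qquad\|\nabla((1-\chi)w)\|_1\le C\|w\|_{1,1},\\
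\|\nabla^2g\|_1\le C\delta^{-2}\big(\|\nabla^2h\|_1+\|h\|\big).
\end{gather*}
The last bound uses $\|\nabla h\|_1\le C\|\nabla^2h\|_1$. We have $\sigma r\le C\eta\mu$, $\sigma^2/r^2\le C'\delta$ and $\sigma^{10}\delta^{-2}=o(\delta^2)$. Absorbing multiples of $\sqrt\delta$ into $Z$, we get
\begin{equation}\label{far}
\ip W{(1-\chi)h}\le C\sigma\Lambda^{3/2}D+(C\eta+o(1))\bar Q+Z\|h\|,\qquad\E Z^2\le C'\delta .
\end{equation}

\medskip\noindent\textbf{Step 5: the noise near the edges.}
Split $T_i(s_*)$ into shells. The shell of level $0$ is $T_i(\delta)$. The two shells of level $k$, for $1\le k\le K$, are $\{x\in I_i,\ s_{k-1}\le\pm z\le s_k\}$. On a shell $S$ of level $k\ge1$ the function $\chi^{s_{k-1}}$ vanishes. Use the second bound of \eqref{mass} if $s_{k-1}\ge C_2\delta$, and the third for the boundedly many other levels. This gives
\begin{equation}\label{PS}
P_S:=\int_S\bar\rho\le D+C2^{-k/2}\big(1+\delta^{-1/2}\|h\|\big).
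\end{equation}

On $S$, apply Lemma \ref{aniso} to the noise $\chi_iW$ and the function $h$, with
\[
\vartheta=\theta2^{3k/4}\le1,\qquad n=n_0+24k .
\]
The lemma applies because $s_k/\vartheta=\ell2^{k/4}\le2s_*=o(1)$. The choice of $\vartheta$ gives
\[
\sigma\sqrt\vartheta=\delta2^{3k/8},\qquad s_k\ell^{-2}\vartheta^{-2}=2^{-k/2}/\delta,\qquad\sigma^2\vartheta/s_k=\delta2^{-k/4}.
\]
By \eqref{strip} and \eqref{trace},
\begin{align*}
\int_S\big(|\partial_yh|+\vartheta^{-1}|\bt\cdot\nabla h|\big)&\le P_S+C\big(P_S\,2^{-k/2}\bar Q/\delta\big)^{1/2}+Cs_*\|w\|_{1,1}\\
&\le C\big(\eta^{-1}P_S+\eta2^{-k/2}\bar Q/\delta+s_*\|w\|_{1,1}\big).
\end{align*}
The second derivative term of Lemma \ref{aniso} is at most
\[
C2^{3k/8}2^{-n/8}2^k\delta^2\|\nabla^2h\|_1\le C2^{-k-n_0/8}\bar Q .
\]
Inserting \eqref{PS}, we obtain
\begin{align*}
\ip W{\chi_ih\one_S}\le{}&Cn^{3/2}\delta2^{3k/8}\big(\eta^{-1}D+s_*\|w\|_{1,1}\big)\\
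&+Cn^{3/2}2^{-k/8}\big(\eta^{-1}(\delta+\sqrt\delta\|h\|)+\eta\bar Q\big)+C2^{-k-n_0/8}\bar Q+Z_S\|h\one_S\|,
\end{align*}
where $\E Z_S^2\le C\delta2^{-k/4}$.

Now sum over the shells and the arcs. By \eqref{par} and $K\le C\Lambda$,
\[
\sum_{k\le K}n^{3/2}\delta2^{3k/8}\le C'\sigma\Lambda^{3/2},\qquad\sum_kn^{3/2}2^{-k/8}\le Cn_0^{3/2},\qquad\sigma\Lambda^{3/2}s_*=o(\mu).
\]
Therefore, with $\E Z^2\le C'\delta$,
\begin{equation}\label{near}
\ip W{\chi h}\le C'\sigma\Lambda^{3/2}D+\big(C\eta n_0^{3/2}+C2^{-n_0/8}+o(1)\big)\bar Q+C'\delta+Z\|h\| .
\end{equation}

\medskip\noindent\textbf{Step 6: conclusion.}
Choose first $n_0$, then $\eta$, and then $\sigma_0$, so that two conditions hold. The coefficients of $\bar Q$ in \eqref{lamD}, \eqref{far} and \eqref{near} add up to at most $1$. The coefficients of $D$ in \eqref{far} and \eqref{near} add up to at most $\lambda=\sigma\Lambda^2$. Since $D\ge0$, the three inequalities give
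\begin{align*}
\ip Wh&\le\lambda\big(\|\rho\|_1-\|\rho_0\|_1\big)+\bar Q+C'\delta+Z\|h\|\\
&=R(U)-R(U_0)+2Q(U_0)+C'\delta+Z\|h\| ,
\end{align*}
and $Q(U_0)\le C\delta$ by Lemma \ref{comp}.

The variable $Z$ does not depend on $U$. So, almost surely, the inequality holds on a countable set of admissible $U$ that is dense in the $C^\infty$ topology. By continuity it holds for all admissible $U$. \qed

\section{Asymptotic Analysis of the $\ell_1$ Models}\label{S4}

\begin{definition}\label{l1}
An \emph{$\ell_1$ model of size $N$} is specified by:
\begin{itemize}
\item multi-indices $a_0=0,a_1,\dots,a_N$ and $b_1,\dots,b_N$, with $1\le|b_i|\le N$;
\item arbitrary real numbers $c_{ij}$;
\item a norm $|\cdot|_*$ on $\R^N$ with $\max_i|z_i|\le|z|_*\le\sum_i|z_i|$.
\end{itemize}
It minimizes $\frac12\|u\|^2-\ip Yu+\mathcal R(u)$ over smooth $u$. Here, with $v_0=u$,
\[
\mathcal R(u)=\inf_{v_1,\dots,v_N\in C^\infty}\int_\Omega|z|_*,\qquad z_i=\sum_{j:\,a_j\le b_i}c_{ij}\,\partial^{\,b_i-a_j}v_j .
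\]
\end{definition}

The field $v_j$ plays the role of a part of $\partial^{a_j}u$. To obtain \eqref{general} with $p=q=1$, let $a_j$ be the multi-index of the $j$th entry of $\mathbf D'$. TGV of any order, symmetrized or not, is also of this form. So are sums and infimal convolutions of the seminorms $\|\nabla^ku\|_1$, $k\ge1$. In particular, any higher order term may be added to make the energy bounded below.

\begin{theorem}\label{lower}
Let $L$ exceed an absolute constant, and let $\sigma\le1$. For every $\ell_1$ model of size $N$, the solution $\hat u$ with data $f+\sigma'\xi$ satisfies
\[
\sup_{0\le\sigma'\le\sigma}\ \sup_{f\in\cC^2(L)}\E\|\hat u-f\|^2\ge c\,\sigma^{24/19},
\]
where $c>0$ depends only on $N$.
\end{theorem}

For model \eqref{model}, the same double supremum is $O(\sigma^{4/3})$ by Theorem \ref{main}.

The proof bends an edge to follow the noise, in the spirit of the Imry--Ma argument \cite{IM}. It uses two standard facts about separable Gaussian processes with almost surely finite suprema.
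\begin{itemize}
\item \emph{Concentration} \cite[Section 7.1]{Le}. If all variances are at most $\tau^2$, the supremum deviates from its mean by more than $t$ with probability at most $2\exp(-t^2/2\tau^2)$.
\item \emph{The Sudakov--Fernique inequality} \cite{Ch}. Of two processes with equal means, the one whose increments all have the larger variance has the larger expected supremum.
\end{itemize}

\begin{proof}
Constants in this proof depend only on $N$, and $\ell$ and $\theta$ are new parameters. Suppose that the double supremum is at most $\varepsilon^2$, where $\varepsilon>0$ is small. It suffices to prove that $\sigma\le C\varepsilon^{19/12}$.

\medskip\noindent\textbf{Step 1: general facts.}
The functional $\mathcal R$ is a seminorm, and $\mathcal R(\varphi*g)\le\|\varphi\|_1\mathcal R(g)$. It is invariant under translations and vanishes on constants. For integers $k\ge1$,
\begin{equation}\label{dil}
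\mathcal R(g)\le(N/k)\,\mathcal R(g(k\,\cdot)).
\end{equation}
Indeed, fields for $g(k\,\cdot)$ can be averaged over the translations in $k^{-1}\Z^2$, and then written as $v_j=k^{|a_j|}\tilde v_j(k\,\cdot)$. This gives $z_i=k^{|b_i|}\tilde z_i(k\,\cdot)$, and $|b_i|\ge1$.

Let $u_n$ be a minimizing sequence and let $g$ be smooth. Compare $u_n$ with $u_n+tg$ and with $u_n+t(g-u_n)$. Letting $n\to\infty$ and then $t\to0$ gives
\begin{align}
\ip{Y-\hat u}g&\le\mathcal R(g),\label{va}\\
\limsup_n\mathcal R(u_n)&\le\mathcal R(g)+\|Y-\hat u\|\,\|\hat u-g\|\qquad\text{if }Y\in L_2.\label{vb}
\end{align}

\medskip\noindent\textbf{Step 2: accuracy on smooth images makes edges cheap.}
Put $w_k=\sin2\pi k(x+y)$ and $k_0=\lfloor\varepsilon^{-1/2}/2\rfloor$. For $k\le k_0$, the image $g=k^{-2}w_k$ lies in $\cC^2(L)$, and $\|g\|>2\varepsilon$. Apply \eqref{vb} to the noiseless data $g$ and the competitor $0$. It yields a smooth $u$ with $\|u-g\|\le\|g\|/2$ and $\mathcal R(u)\le\|g\|^2$.

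The convolution of $u$ with $2\cos2\pi k(x+y)$ is a translate of $g$ times a factor at least $1/2$. Hence $\mathcal R(w_k)\le Ck^{-2}$. Every $j\le k_0$ has a multiple in $(k_0/2,k_0]$, so \eqref{dil} gives $\mathcal R(w_j)\le Cj\varepsilon^{3/2}$.

From now on let $f\in\cC^2(L)$ be the indicator of $\{0<x+y<\frac12\bmod1\}$, so that
\[
f=\frac12+\sum_{j\text{ odd}}\frac2{\pi j}\,w_j .
\]
Its partial sum $g$ over $j\le\varepsilon^{-1/3}$ satisfies $\mathcal R(g)\le C\varepsilon^{7/6}$ and $\|f-g\|\le C\varepsilon^{1/6}$. By \eqref{vb} there is a smooth $u_*$ with
\[
\|u_*-f\|\le2\varepsilon,\qquad\mathcal R(u_*)\le C\Theta,\qquad\Theta:=\varepsilon^{7/6}.
\]

\medskip\noindent\textbf{Step 3: localization.}
At noise level $\sigma/2$ the model maximizes
\[
G(u)=\tfrac\sigma2\ip\xi{u-u_*}-\tfrac12\|u-f\|^2-\mathcal R(u),
\]
and $\sup G<\infty$ almost surely. With probability at least $1/2$, the errors at both levels $\sigma$ and $\sigma/2$ are at most $2\varepsilon$.

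On this event, \eqref{va} at level $\sigma$ gives $\sigma\ip\xi g\le\mathcal R(g)+2\varepsilon\|g\|$ for all smooth $g$. A maximizing sequence of $G$ eventually has $\|u_n-f\|\le3\varepsilon$ and $G(u_n)\ge G(u_*)-\varepsilon^2$. Taking $g=u_n-u_*$ gives $\mathcal R(u_n)\le3\mathcal R(u_*)+C\varepsilon^2\le C_0\Theta$. Thus, with probability at least $1/2$,
\begin{equation}\label{up}
\sup G\le X:=\sup_{u\in\mathcal K}\big[\tfrac\sigma2\ip\xi{u-u_*}-\mathcal R(u)\big],
\end{equation}
where $\mathcal K=\{u\in C^\infty:\|u-f\|\le3\varepsilon,\ \mathcal R(u)\le C_0\Theta\}$.

\medskip\noindent\textbf{Step 4: bending costs little.}
Let $C_1\ge1$ be a constant to be chosen; the constants $c,C$ below do not depend on it. Put
\[
n=\lceil1/\Theta\rceil,\qquad\ell=1/n,\qquad d=C_1\varepsilon^2,\qquad\theta=d/\ell\asymp C_1\varepsilon^{5/6}.
\]
Fix a nonzero $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$. For $\omega\in\{0,1\}^n$ put
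\[
\gamma(x)=d\sum_j\omega_j\varphi(x/\ell-j),\qquad Vg(x,y)=g(x+\gamma(x),y).
\]
Let $P$ be the Fourier multiplier $\phi(\ell k)$ in the variable $x$. For $0\le a\le N$ define
\[
T_a=\mathrm{Id}+\partial_x^a(V-\mathrm{Id})\,\partial_x^{-a}(\mathrm{Id}-P),\qquad T=T_0=V-(V-\mathrm{Id})P .
\]
These operators commute with $\partial_y$, and $\partial_x^bT_a=T_{a+b}\partial_x^b$.

We claim that $T_a-V$ has norm $O(\theta)$ on $L_1$ and on $L_2$. By the chain rule,
\[
\partial_x^aV=V\partial_x^a+\sum_{1\le j\le a}p_{aj}V\partial_x^j,\qquad|p_{aj}|\le C\theta\ell^{j-a}.
\]
By scaling, $\partial_x^{j-a}(\mathrm{Id}-P)$ is convolution with a measure of mass at most $C\ell^{a-j}$. So $T_a-T$ has norm $O(\theta)$. Also, for $p=1,2$,
\[
\|(T-V)g\|_p\le d\,\|\partial_xPg\|_p\le C\theta\|g\|_p .
\]
This proves the claim.

Replace each field $v_j$ by $T_av_j$, where $a$ is the first entry of $a_j$. Then $z_i$ is replaced by $T_bz_i$, where $b$ is the first entry of $b_i$. The change of variables in $V$ has Jacobian $1+O(\theta)$. Hence, for a suitable constant $C_2$ and all smooth $g$,
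\begin{equation}\label{bend}
\mathcal R(Tg)\le(1+C\theta)\mathcal R(g),\qquad\|g\|\le(1+C_2\theta)\|Tg\|\le2\|g\| .
\end{equation}

We have $Vf-f=\sum_j\omega_jg_j$, where the $g_j$ have disjoint supports and $\|g_j\|^2\asymp d\ell$. Moreover $\|(T-V)f\|\le d\|\partial_xPf\|\le C\sqrt{d\theta}$. So
\begin{equation}\label{ew}
Tu_*-u_*=\sum_j\omega_jg_j+e_\omega,\qquad\|e_\omega\|\le C(\varepsilon+\sqrt{d\theta}).
\end{equation}

\medskip\noindent\textbf{Step 5: the gain from bending.}
For $u\in\mathcal K$ put $u'=Tu_*+(1+C_2\theta)T(u-u_*)$. By \eqref{bend} and \eqref{ew}, $\mathcal R(u')\le\mathcal R(u)+C\theta\Theta$ and $\|u'-f\|^2\le Cd$. Since $\theta\Theta\le2d$, every $\omega$ satisfies
\begin{equation}\label{down}
\sup G\ge\tfrac\sigma2\ip\xi{Tu_*-u_*}+X_\omega-Cd,
\end{equation}
where
\[
X_\omega=\sup_{u\in\mathcal K}\big[\tfrac\sigma2(1+C_2\theta)\ip\xi{T(u-u_*)}-\mathcal R(u)\big].
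\]
Both $X$ and $X_\omega$ are almost surely finite, because $\sup G$ is. By \eqref{bend} and the Sudakov--Fernique inequality, $\E X_\omega\ge\E X$. The processes that define $X$ and $X_\omega$ have variances at most $C\sigma^2\varepsilon^2$.

Use concentration, a union bound over the $2^n$ choices of $\omega$, and the law of large numbers. Each of the following events then has probability at least $9/10$:
\begin{gather*}
X\le\E X+C\sigma\varepsilon,\qquad\min_\omega X_\omega\ge\E X-C\sigma\varepsilon\sqrt n,\\
\max_\omega|\ip\xi{e_\omega}|\le C(\varepsilon\sqrt n+\theta),\qquad\sum_j\ip\xi{g_j}_+\ge cn\sqrt{d\ell}=c\sqrt\theta .
\end{gather*}
So there is an outcome for which all four hold together with \eqref{up}. For this outcome, take $\omega_j=1$ exactly when $\ip\xi{g_j}>0$. Then \eqref{up} and \eqref{down} give
\[
c\sigma\sqrt\theta\le C\sigma(\varepsilon\sqrt n+\theta)+Cd .
\]
Here $\varepsilon\sqrt n=\sqrt{\theta/C_1}$. Choose $C_1$ large and then $\varepsilon$ small, so that the first term on the right is at most half of the left side. We obtain $\sigma\le Cd/\sqrt\theta\le C\sqrt{C_1}\,\varepsilon^{19/12}$, as required.
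\end{proof}

\section{Discretization}\label{S5}

We finish by reducing \eqref{model} to a finite convex program. We do not study algorithms for it or report simulations.

Let $n\ge1/\delta$, and let $\mathbf O$ be the regular $(2n+1)\times(2n+1)$ grid in $\Omega$. Identify arrays on $\mathbf O$ with trigonometric polynomials of degree at most $n$ in each variable. Derivatives are then computed by the fast Fourier transform. Call a quadruple $U$ of such polynomials \emph{feasible} if \eqref{cone} holds on $\mathbf O$. Let $R_n(U)$ be $R(U)$ with integrals replaced by averages over $\mathbf O$. Let $F$ be the tensor product Fej\'er kernel of degree $n$. The discrete model is
\begin{equation}\label{disc}
\min_{U\text{ feasible}}E_n(U),\qquad E_n(U):=\tfrac12\|F*u\|^2-\ip Y{F*u}+R_n(U).
\end{equation}
It has seven unknowns and one $3\times3$ semidefinite constraint per pixel. The energy is coercive on the feasible set, so a minimizer $U^\star$ exists.

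\begin{proposition}
For data \eqref{data} with $f\in\cC^\alpha(L)$ and $\sigma\le\sigma_0$, we have $\E\|F*u^\star-f\|^2\le C\sigma^{2\alpha/(\alpha+1)}$, uniformly in $n\ge1/\delta$.
\end{proposition}

\begin{proof}
Averaging over $\mathbf O$ integrates exactly every trigonometric polynomial of degree at most $2n$ in each variable. Hence, for feasible $U$,
\[
(F*U)(p)=|\mathbf O|^{-1}\sum_{p'\in\mathbf O}F(p-p')\,U(p'),
\]
and likewise for the derivatives of $U$. Since $F\ge0$ and $\int F=1$, the quadruple $F*U$ is admissible and $R(F*U)\le R_n(U)$. Conversely, $F*U_0$ is feasible. Every translate of $F$ has grid average $1$, so $R_n(F*U_0)\le R(U_0)$.

Put $u_1=F*F*u_0$. Then
\[
E(F*U^\star)\le E_n(U^\star)\le E_n(F*U_0)\le E(U_0)+\tfrac12\|u_1-f\|^2-\sigma\ip\xi{u_1-u_0}.
\]
We have $0\le1-\hat F(k)^2\le C\min\{1,|k|/n\}$. So \eqref{tail} and Lemma \ref{comp} give $\|u_1-f\|^2\le C\delta$. The last term above has mean zero. Insert the bound into \eqref{gap} and take expectations.
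\end{proof}

\end{document}
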